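\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\B{\mathcal B}
\def\eps{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Classification of Solutions of Ergodic Problems]{On the Classification of Solutions of Ergodic Problems in $\R^m$ for Superquadratic Viscous Hamilton-Jacobi Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all the solutions, below the critical value, of ergodic problems in $\R^m$ for viscous Hamilton-Jacobi equations with exponent $\theta>2$ and coercive right-hand side $f$. We assume a mild bound on $Df$ and a logarithmic lower bound on $f$, but no symmetry, no upper bound on $f$ and nothing on the growth of the solutions. We prove that (i) every solution is determined by its trace on a boundary at infinity made of Busemann functions, (ii) the traces are exactly the functions satisfying a compatibility condition, (iii) if $f$ behaves like a power together with two derivatives, the solutions are in one-to-one correspondence with those of the eikonal equation. The structure of the solution set is thus the one of first-order weak KAM theory, unlike in the quadratic case. The main step shows that any infimum of subsolutions is at bounded distance from a subsolution. Our growth condition on $f$ is optimal.
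\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is concerned with the set of all solutions $u\in C^2(\R^m)$ of the \emph{ergodic problem}
$$
(EP)_\lambda\qquad -\frac12\Delta u+\frac1\theta|Du|^\theta=f(x)-\lambda\quad\text{in }\R^m ,
$$
where $\theta>1$ and $f$ is locally Lipschitz continuous and coercive. By the works of Ichihara \cite{I1,I2} and of Barles and Meireles \cite{BM}, there is a critical value $\lambda^*$ such that $(EP)_\lambda$ is solvable if and only if $\lambda\le\lambda^*$. When $\theta\geq 2$, there is exactly one solution bounded from below, up to constants, and it corresponds to $\lambda^*$. This leaves open the question of what the solutions are when $\lambda<\lambda^*$.

We answer it in the \emph{superquadratic case} $\theta>2$, under the two assumptions
\begin{itemize}
\item[(A1)] $|Df|\le C(1+|f|)^{2-1/\theta}$ a.e. in $\R^m$;
\item[(A2)] $\displaystyle\int^{\infty} f_*(r)^{\frac2\theta-1}\,\frac{dr}r<\infty$, where $f_*(r):=\inf_{|x|\ge r}f(x)$.
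\end{itemize}
They hold for the right-hand sides of power growth of \cite{BM}. Condition (A2) holds as soon as $f\ge(\log|x|)^\beta$ at infinity with $\beta>\theta/(\theta-2)$. For every $\lambda<\lambda^*$ we prove the following properties.
\begin{itemize}
\item The infimum of any family of subsolutions, if finite, is at a uniformly bounded distance from a subsolution (Theorem~\ref{inf}).
\item Every solution has a trace on a boundary at infinity $\B$, and the trace is a bijection from the set of solutions onto an explicit class of functions on $\B$. Optimal diffusions converge almost surely to a point of $\B$ (Theorem~\ref{main}).
\item If $f$ behaves like $|x|^\alpha$ together with two derivatives, each solution is asymptotic to exactly one solution of the eikonal equation, and conversely (Theorem~\ref{eik}). If $f$ is moreover radial, the solutions correspond to the lower semicontinuous functions on the sphere (Corollary~\ref{radial}).
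\item For radial nondecreasing $f$ and $m\geq 2$, the first two properties fail whenever (A2) does. The first one also fails for $\theta\le2$ (Theorem~\ref{sharp}).
\end{itemize}

Complete descriptions of this kind are classical in two situations. If $\theta=2$, the function $e^{-u}$ solves a linear Schr\"odinger equation, and solutions correspond to \emph{measures} on the minimal Martin boundary; see Martin \cite{Ma} and Murata \cite{Mu}. For convex \emph{first-order} equations, solutions are \emph{infima} of Busemann functions; see Contreras \cite{Co}, Ishii and Mitake \cite{IM} and Akian, Gaubert and Walsh \cite{AGW}. The first theory rests on linearity. The second one rests on the existence of geodesics and on the Barron--Jensen property \cite{BJ}, by which an infimum of subsolutions is a subsolution. None of these tools is available for $(EP)_\lambda$ when $\theta\ne2$.

The literature on $(EP)_\lambda$ has mostly dealt with the critical solution. Its uniqueness for $\theta<2$ is proved by Arapostathis, Biswas and Caffarelli \cite{ABC}, who use a condition of the form (A1). Its role in the large time behavior is studied by Barles, Quaas and Rodr\'iguez-Paredes \cite{BQR,QR}. Kaise and Sheu \cite{KS}, for quadratic Hamiltonians, and Ichihara \cite{I1} separate the solutions according to the recurrence or transience of the associated diffusion. We know of no published description of the transient solutions for $\theta\neq2$, $m\ge2$ and coercive $f$.

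Our results say that, for $\theta>2$, it is the first-order picture which prevails, although the equation is uniformly elliptic. The reason can be seen in the control problem. Forcing the optimal diffusion to end at a prescribed point, among $N$ possible ones, costs an entropy $\log N$ multiplied by a local ``temperature'' $f^{2/\theta-1}$. Condition (A2) says that these costs are summable over all scales. There are two difficulties in making this rigorous. The Hamiltonian is not uniformly convex near $Du=0$, and the trajectories may travel back and forth between scales many times. We overcome the first one with a corrector (Lemma~\ref{corr}) and the second one with a decomposition of the trajectories (Proposition~\ref{chain}).

We borrow several ideas. Maximal subsolutions of viscous equations are used as distances in stochastic homogenization; see Armstrong and Tran \cite{AT} and Armstrong and Cardaliaguet \cite{AC}. Their finiteness between points comes from the H\"older estimate for subsolutions of Capuzzo Dolcetta, Leoni and Porretta \cite{CLP} (see also \cite{Ba}). Almost geodesics are due to Rieffel \cite{Ri}, and the purely metric part of Section~\ref{s-class} is adapted from \cite{AGW,IM}. Our corrector is in the spirit of Bernstein's method and of hypocoercivity \cite{Vi}. Logarithmic errors between viscous and inviscid equations also appear, for the Cauchy problem, in Chaintron and Daudin \cite{CD}. We do not classify the solutions for $\theta<2$, and we do not know whether (A1) can be removed.

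Section~\ref{s-prel} introduces the Ma\~n\'e potential. Section~\ref{s-inf} contains the estimate on infima of subsolutions, from which the classification is derived in Section~\ref{s-class}. The link with the eikonal equation is made in Section~\ref{s-eik}, and the optimality of (A2) is shown in Section~\ref{s-sharp}. The local estimates which we use are recalled in the Appendix.

\section{General Properties of Subsolutions}\label{s-prel}

\subsection{Notation and local estimates}

Until the end of Section~\ref{s-eik}, we assume that $\theta>2$, that $f\in W^{1,\infty}_{loc}(\R^m)$ is coercive and satisfies (A1)--(A2), and that $\lambda<\lambda^*$. Adding the same constant to $f$ and $\lambda$, we may suppose that $f\ge1$. We set
$$
H(q)=\frac{|q|^\theta}\theta,\quad F=f-\lambda,\quad p=\frac\theta{\theta-1},\quad \sigma=1-\frac2\theta,\quad \jb x=(1+|x|^2)^{1/2}.
$$
The positive constants $C,c$ depend only on $m,\theta,f,\lambda$, and $\asymp$ denotes equivalence up to such constants. A \emph{modulus} is a bounded nonincreasing function $\eps:\R\to[0,\infty)$ which tends to $0$ at $+\infty$. Moduli have the same dependence as constants and may change from line to line.

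Sub and supersolutions are continuous viscosity sub and supersolutions of $(EP)_\lambda$, in $\R^m$ unless another set is indicated. We use stability and Perron's method as in \cite{CIL}. Viscosity solutions are of class $C^2$ and $W^{3,q}_{loc}$ for all $q<\infty$ (Theorem~\ref{local}).

Assumption (A1) means that $f^{-1/p}$ is Lipschitz continuous. A small multiple of the regularized distance \cite[Ch.~VI, Theorem~2]{St} from $(x,0)$ to its graph gives a smooth function $\rho$ such that
$$
cf^{-1/p}\le\rho\le f^{-1/p}\le1,\qquad |D\rho|\le 1/100,\qquad |D^2\rho|\le C/\rho .
$$
Notice that $\rho^{2-p}\asymp f^{-\sigma}$. The change of scale
\begin{equation}\label{scaling}
w\mapsto r^{p-2}w(x+r\,\cdot),\qquad F\mapsto r^pF(x+r\,\cdot)
\end{equation}
preserves the equation. For $r\asymp\rho(x)$ with $r\le10\rho(x)$, it produces a right-hand side which is bounded in $W^{1,\infty}(B_2)$ independently of $x$. Hence, by Theorem~\ref{local}, subsolutions are locally equicontinuous and satisfy
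\begin{equation}\label{osc}
\osc_{\overline B(x,10\rho(x))}w\le Cf(x)^{-\sigma}.
\end{equation}
Moreover, if $w$ is a solution in $B(x,\rho(x))$, then
\begin{equation}\label{grad}
|Dw(x)|\le C\rho(x)^{1-p}\le Cf(x)^{1/\theta},\qquad |D^2w(x)|\le C\rho(x)^{-p}.
\end{equation}

We fix a solution $\phi$ of $(EP)_{\lambda^*}$ which is bounded from below, as given by \cite{BM}. It is a strict subsolution of $(EP)_\lambda$ and it satisfies \eqref{grad}.

\begin{lemma}\label{psi}
There is a strict subsolution $\psi\in C^2(\R^m)$ which tends to $-\infty$ at infinity.
\end{lemma}

\begin{proof}
Let $\psi=-\log(e^{-\phi}+e^{\jb x-A})\le A-|x|$ and $\pi=e^{\psi+\jb x-A}\in(0,1)$. We have $D\psi=(1-\pi)D\phi-\pi D\jb x$ and
$$
\Delta\psi=(1-\pi)\Delta\phi-\pi\Delta\jb x-\pi(1-\pi)|D\phi+D\jb x|^2 .
$$
By convexity and \eqref{grad},
$$
-\tfrac12\Delta\psi+H(D\psi)\le f-\lambda^*-\pi\,(f-\lambda^*-Cf^{2/\theta}).
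$$
The last bracket is positive outside a ball which does not depend on $A$. In this ball, $\pi\to0$ uniformly as $A\to\infty$. For large $A$, the right-hand side is therefore at most $f-(\lambda+\lambda^*)/2$.
\end{proof}

\subsection{The Ma\~n\'e potential and a comparison result}

We define
$$
S(x,y):=\sup\{w(x)-w(y):\ w\text{ is a subsolution}\}.
$$
This function is finite and continuous, vanishes on the diagonal and satisfies the triangle inequality. By Perron's method, $S(\cdot,y)$ is a subsolution in $\R^m$ and a solution in $\R^m\setminus\{y\}$. Lemma~\ref{psi} shows that $S(x,y)\to+\infty$ as $y\to\infty$.

We call $V:\R^m\to\R$ \emph{dominated} if $V(x)-V(y)\le S(x,y)$ for all $x,y$. In that case $V=\inf_y(S(\cdot,y)+V(y))$. Thus the dominated functions are exactly the finite infima of subsolutions.

\begin{lemma}\label{comp}
Let $u$ be a solution and $v$ a subsolution.

(i) If $v\le u$ on $\partial B_R$, then $v\le u$ in $B_R$.

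(ii) If $v-u$ is bounded from above and $(v-u)^+(x)\to0$ as $u(x)\to-\infty$, then $v\le u$ in $\R^m$.
\end{lemma}

\begin{proof}
For $0<t<1$, the function $(1-t)v+t\psi$ is a strict subsolution, so that $h_t=(1-t)(v-u)+t(\psi-u)$ has no local maximum. This gives (i) as $t\to0$.

For (ii), let $\gamma>0$ and take $T>-u(0)$ such that $v-u\le\gamma$ on $\{u\le-T\}$. On the set $\{u\ge-T\}$, the function $h_t$ tends to $-\infty$ at infinity. Its maximum over this set is therefore attained at a point where $u=-T$, and is at most $\gamma+t|\max\psi+T|$. We let $t\to0$ and then $\gamma\to0$.
\end{proof}

\section{Infima of Subsolutions}\label{s-inf}

The key result of the article is the following substitute for the Barron--Jensen property.

\begin{theorem}\label{inf}
There is a modulus $\eps$ such that, for every dominated function $V$, there exists a largest subsolution $PV$ below $V$, and
$$
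0\le V(x)-PV(x)\le\eps\big(V(0)-V(x)\big)\quad\text{for all }x\in\R^m .
$$
If $V$ is a supersolution, then $PV$ is a solution.
\end{theorem}

The proof requires two intermediate results.

\subsection{An exponential supersolution}

If $w$ is a solution in an open set, we denote the linearized operator by
$$
L=\tfrac12\Delta-DH(Dw)\cdot D .
$$
If $u$ is another solution and $h=u-w$, then, since $\theta\geq2$,
\begin{equation}\label{breg}
Lh=H(Du)-H(Dw)-DH(Dw)\cdot Dh\ge c\,(|Dw|+|Dh|)^{\theta-2}|Dh|^2 .
\end{equation}
This makes $e^{-kh}$ a supersolution of the linearized equation for small $k$, except where $Dw$ is small. At such points the equation forces $D^2w$ to be large, and we use this to correct $h$.

\begin{lemma}\label{corr}
There is a constant $c_0>0$ with the following property. If $u,w$ are solutions in an open set $O$ and $h=u-w$, there is $\tilde h\in\bigcap_{q<\infty}W^{2,q}_{loc}(O)$ such that, for every $k>0$,
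$$
k|\tilde h-h|\le1\quad\text{everywhere},\qquad Le^{-k\tilde h}\le0\quad\text{almost everywhere}
$$
in the set $\{x:\ B(x,\rho(x))\subset O,\ f(x)\ge2\lambda,\ c_0f(x)^\sigma\ge k\}$.
\end{lemma}

\begin{proof}
For constants $\eta,\kappa\in(0,1)$ to be chosen, let
$$
\tilde h=h+\kappa\Psi,\qquad \Psi=a|Dh|^2,\qquad a=\eta\rho^p+\rho^{3p-2}|Dw|^2 .
$$
Under \eqref{scaling}, with $\rho$ replaced by $\rho(x+r\,\cdot)/r$, the function $\Psi$ is transformed in the same way as $h$. We may therefore compute at a point where $\rho=1$. There, $k\le Cc_0$ and $F\ge c$, and the quantities $D\rho$, $D^2\rho$, $DF$, $Du$, $Dw$, $D^2u$, $D^2w$ are bounded by $C$.

Differentiating the equations gives $L\partial_iw=-\partial_iF$ and
$$
L\partial_ih=(DH(Du)-DH(Dw))\cdot D\partial_iu,\qquad\text{so that }|L\partial_ih|\le C|Dh| .
$$
Hence $L|Dh|^2\ge|D^2h|^2-C|Dh|^2$. Moreover $|D^2w|^2\ge\frac4m(F-H(Dw))^2$, so that, for a constant $c_1>0$,
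$$
L|Dw|^2=|D^2w|^2-2Dw\cdot DF\ge c_1-C|Dw| .
$$
It follows that
$$
La\ge c_1-C(\eta+|Dw|),\qquad |Da|\le C(\eta+|Dw|),\qquad \eta\le a\le C(\eta+|Dw|),
$$
with constants independent of $\eta$. In the identity
$$
L\Psi=aL|Dh|^2+|Dh|^2La+Da\cdot D|Dh|^2,
$$
the last term is at least $-\frac a2|D^2h|^2-2a^{-1}|Da|^2|Dh|^2$. We obtain
$$
L\Psi\ge\frac\eta2|D^2h|^2+\Big(c_1-C\eta-\frac C\eta|Dw|\Big)|Dh|^2 .
$$
We fix $\eta$, and then $\eta'>0$, such that the bracket is at least $c_1/2$ when $|Dw|\le\eta'$. When $|Dw|\ge\eta'$, we have $Lh\ge c|Dh|^2$ by \eqref{breg}, and $Lh\ge0$ in all cases. Thus, for a fixed small $\kappa$,
$$
L\tilde h\ge c\,(|Dh|^2+|D^2h|^2)\ge c\,|D\tilde h|^2 .
$$
Since $Le^{-k\tilde h}=ke^{-k\tilde h}(\frac k2|D\tilde h|^2-L\tilde h)$ and $0\le\Psi\le C$, both claims hold if $c_0$ is small.
\end{proof}

\subsection{Optimal trajectories are almost geodesics}\label{ss-chain}

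Let $Y$ be a finite set, possibly empty, and let $w$ be a subsolution which is a solution in $\R^m\setminus Y$. The \emph{defect}
$$
\delta(x,y):=S(x,y)+w(y)-w(x)\ge0
$$
satisfies the triangle inequality and $\delta(x,y)\le S(x,y)+S(y,x)$. By \eqref{osc},
\begin{equation}\label{near}
\delta(x,y)+\delta(y,x)\le Cf(x)^{-\sigma}\quad\text{if }|x-y|\le10\rho(x).
\end{equation}

Let $X$ be the diffusion with generator $L$, that is $dX=-DH(Dw(X))\,dt+dW$, starting from a given point $x_0$. Set $\Omega=\{x:\dist(x,Y)>3\rho(x)\}$. As long as $x_n\in\Omega$, let $x_{n+1}$ be the point where $X$ next leaves $B(x_n,\rho(x_n))$. This defines a Markov chain, which we stop at the first index $N\le\infty$ such that $x_N\notin\Omega$. If $x\in\Omega$ and $|z-x|\le\rho(x)$, the ball $B(z,\rho(z))$ does not meet $Y$, so that \eqref{grad} holds at $z$.

The \emph{level} of a point $x$ is the integer $j(x)\ge0$ defined by
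$$
2^{j(x)}\le\log\big(e+|x|+1/\rho(x)\big)<2^{j(x)+1}.
$$
If $|z-x|\le\rho(x)$, then $|j(z)-j(x)|\le1$. We set
$$
K_j=\{x: j(x)\le j+1\},\qquad f_j=\inf\{f(x): j(x)\ge j-1\}.
$$
The sets $K_j$ are bounded, and every bounded set is contained in one of them. For large $j$, a point of level at least $j-1$ satisfies $|x|\ge\exp(2^{j-2})$ or $f(x)\ge c\exp(2^{j-2})$. Hence (A2), with the change of variable $r=e^t$, gives
\begin{equation}\label{sum}
\sum_j2^jf_j^{-\sigma}<\infty .
\end{equation}

\begin{proposition}\label{chain}
Almost surely, the chain visits each $K_j$ finitely many times. Moreover there are a sequence $\Sigma_j\downarrow0$, independent of $w$, $Y$ and $x_0$, and events $E_j$ with $\mathbb P(E_j)\le2^{-j-2}$, with the following property. If $n\le n'\le N$ are finite, if $j_*$ is the smallest level of $x_n,\dots,x_{n'}$, and if no $E_j$ with $j\ge j_*$ occurs, then
$$
\delta(x_n,x_{n'})\le\Sigma_{j_*}.
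$$
\end{proposition}

\begin{proof}
\emph{Step 1: number of visits.} Let $R_j=\exp(2^{j+2})$. On $K_j$ we have $|x|\le R_j$ and $\rho\ge1/R_j$. There is thus a set $Y_j\subset K_j$ with at most $CR_j^{2m}$ points such that each point of $K_j$ is at distance less than $1/R_j$ from $Y_j$.

As in \eqref{breg},
$$
L(\phi-w)\ge\lambda^*-\lambda+c|D(\phi-w)|^\theta\ge c\,(1+|D(\phi-w)|^2).
$$
Hence $Z=e^{-k(\phi-w)}$ satisfies $LZ\le-cZ$ for a small constant $k$. By \eqref{osc}, $Z\asymp Z(x)$ in $B(x,\rho(x))$. For $x\in\Omega$, the drift is at most $C/\rho(x)$ in this ball by \eqref{grad}. So $L|\cdot-x|^2\le C$ there, and the mean exit time from the center is at least $c\rho(x)^2$. Therefore, for $n<N$,
$$
\mathbb E[Z(x_{n+1})\mid x_n]\le(1-c\rho(x_n)^2)Z(x_n),
$$
and $\mathbb E\sum_{n<N}\rho(x_n)^2Z(x_n)\le CZ(x_0)$. We apply this to the chain restarted at its first visit to $B(y,\rho(y))$. The mean number of indices $n<N$ with $x_n$ in this ball is then at most $C\rho(y)^{-2}$. Summing over $y\in Y_j$, we get
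\begin{equation}\label{visits}
\mathbb E\,\#\{n<N: x_n\in K_j\}\le CR_j^{2m+2},
\end{equation}
which proves the first claim.

\emph{Step 2: one target.} Fix $j_0$ such that $f_{j_0}\ge2\lambda$. Let $j\ge j_0$, $k_j=c_0f_j^\sigma$ and $y\in\R^m$, and start the chain from a point $x$ with $j(x)\ge j$. Let $\tau$ be the first index $i$ such that $x_i\notin\Omega$, or $j(x_i)<j$, or $|x_i-y|\le3\rho(x_i)$. We claim that
\begin{equation}\label{target}
\mathbb P\big(\tau<\infty,\ |x_\tau-y|\le3\rho(x_\tau)\big)\le Ce^{-k_j\delta(x,y)}.
\end{equation}
On this event $f(x_\tau)\ge f_j$, so that $k_j\delta(x_\tau,y)\le C$ by \eqref{near}. This settles the case $\tau=0$. Otherwise we apply Lemma~\ref{corr} with $O=\R^m\setminus(Y\cup\{y\})$, $k=k_j$ and $u=S(\cdot,y)+w(y)$, so that $h=\delta(\cdot,y)$. Its conclusion holds in each ball $\overline B(x_i,\rho(x_i))$ with $i<\tau$. By the maximum principle for strong solutions \cite[Theorem~9.1]{GT}, the sequence $e^{-k_j\tilde h(x_{i\wedge\tau})}$ is a nonnegative supermartingale. This gives \eqref{target}.

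\emph{Step 3: the events $E_j$.} For $j\ge j_0$, set $s_j=A2^j/k_j$, where $A$ is a large constant. For $j<j_0$, let $s_j$ be the supremum of $S(x,y)+S(y,x)$ over $K_j\times K_j$. By \eqref{sum}, $\Sigma_j:=3\sum_{i\ge j}s_i$ is finite and tends to $0$. Let $E_j$ be the event that there are finite indices $n<n'\le N$ with
$$
x_n,x_{n'}\in K_j,\qquad j(x_i)\ge j\ \text{ for }n\le i\le n',\qquad \delta(x_n,x_{n'})>s_j .
$$
It is empty for $j<j_0$. If it occurs with $j\ge j_0$, pick $y\in Y_j$ with $|x_{n'}-y|\le\rho(x_{n'})$. By \eqref{near}, $\delta(x_n,y)\ge s_j-C/k_j$, and the chain restarted at time $n$ realizes the event in \eqref{target}. We sum over $y$ and over $n$, using the Markov property and \eqref{visits}. This yields
$$
\mathbb P(E_j)\le CR_j^{4m+2}e^{-A2^j}\le2^{-j-2}
$$
if $A$ is large enough.

\emph{Step 4: decomposition of the path.} For $j\ge j_*$, let $a_j$ and $b_j$ be the first and the last index in $[n,n']$ at which the level is at most $j$. For large $J$,
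$$
n=a_J\le\dots\le a_{j_*}\le b_{j_*}\le\dots\le b_J=n'.
$$
The level changes by at most one at each step. So, if $a_{j+1}<a_j$, it is at least $j$ on $[a_{j+1},a_j]$, while both endpoints lie in $K_j$. As $E_j$ does not occur, $\delta(x_{a_{j+1}},x_{a_j})\le s_j$. In the same way, $\delta(x_{b_j},x_{b_{j+1}})\le s_j$ and $\delta(x_{a_{j_*}},x_{b_{j_*}})\le s_{j_*}$. The triangle inequality concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{inf}}

Let $Y'$ be a nonempty finite set, and let $w$ be the largest subsolution such that $w\le V$ on $Y'$. It is bounded from below, since it is larger than $\phi$ minus a constant. The set $Y=\{y\in Y':w(y)=V(y)\}$ is not empty, and $w$ is a solution in $\R^m\setminus Y$ by Perron's method.

Start the chain from $x_0=x$. With probability at least $1/2$, no $E_j$ occurs and each $K_j$ is visited finitely many times. We fix such a realization. Then $\delta(x,x_n)\le\Sigma_0$ for all $n$, whereas $\delta(x,z)\to+\infty$ as $z\to\infty$ because $w$ is bounded from below. Hence $N<\infty$, and there is $y\in Y$ with $|x_N-y|\le3\rho(x_N)$.

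Let $x_i$ be a point of the path with the smallest level $j_*$. By Proposition~\ref{chain} and \eqref{near},
$$
V(x)-w(x)\le S(x,y)+V(y)-w(x)=\delta(x,y)\le\Sigma_{j_*}+Cf_{j_*}^{-\sigma}.
$$
On the other hand, since $S(x,x_i)\ge\phi(x)-\phi(x_i)$,
$$
w(0)-w(x)\le S(0,x_i)+\delta(x,x_i)-S(x,x_i)\le T_{j_*},
$$
where $T_j:=\sup_{K_j}(S(0,\cdot)+\phi)-\inf\phi+\Sigma_0$ is finite and increases to $+\infty$. Therefore $V(x)-w(x)\le\eps_0(w(0)-w(x))$, with the modulus
$$
\eps_0(T)=\sup\{\Sigma_j+Cf_j^{-\sigma}:\ T_j\ge T\}.
$$
In particular $V-w\le C_0:=\sup\eps_0$ in $\R^m$. If $x\in Y'$, then $w(x)\le V(x)$, and so
$$
V(x)-w(x)\le\eps_0\big(V(0)-V(x)-C_0\big).
$$

We now let $Y'$ increase to a dense set containing $x$. The functions $w$ decrease, locally uniformly, to a subsolution. It lies below $V$ by continuity, and it is clearly the largest such subsolution. This proves the estimate.

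Finally, $PV$ is a solution in the open set $\{PV<V\}$ by Perron's method. At any other point, a test function touching $PV$ from below also touches $V$ from below. This gives the last assertion. \qed

\section{Classification of the Solutions}\label{s-class}

\subsection{The boundary at infinity}

A \emph{ray} is a sequence $x_n\to\infty$ such that
$$
\sup_{l>n}\big(S(0,x_n)+S(x_n,x_l)-S(0,x_l)\big)\to0\quad\text{as }n\to\infty .
$$
The functions $\xi_n=S(\cdot,x_n)-S(0,x_n)$ are then locally bounded and equicontinuous, and $\xi_l\le\xi_n+o(1)$ for $l>n$. They converge locally uniformly to a solution $\xi$ with $\xi(0)=0$, called a \emph{Busemann function}. We denote by $\B$ the set of all Busemann functions. The \emph{trace} of a dominated function $V$ is the function on $\B$ defined by
$$
\Tr V(\xi):=\sup_{\R^m}(V-\xi)\in[V(0),+\infty].
$$
The name is justified by the first part of the next lemma.

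\begin{lemma}\label{trace}
(i) If $(x_n)$ is a ray defining $\xi$ and $V$ is dominated, then
$$
\Tr V(\xi)=\lim_{n\to\infty}\big(V(x_n)+S(0,x_n)\big).
$$
(ii) Let $\delta$ be the defect of a solution $u$. If $x_n\to\infty$ and $\sup_{l>n}\delta(x_n,x_l)\to0$, then $(x_n)$ is a ray, and $\Tr u$ is finite at its Busemann function.
\end{lemma}

\begin{proof}
(i) The inequality $V-\xi_n\le V(x_n)+S(0,x_n)$ bounds $\Tr V(\xi)$ by the lower limit. By the definition of a ray, $\xi(x_n)=-S(0,x_n)+o(1)$. This bounds the upper limit by $\Tr V(\xi)$.

(ii) Since $\delta(0,x_l)\le\delta(0,x_n)+\delta(x_n,x_l)$, the sequence $\delta(0,x_n)$ has a finite limit. The expression in the definition of a ray equals $\delta(0,x_n)+\delta(x_n,x_l)-\delta(0,x_l)$, and so it tends to $0$. We conclude by (i).
\end{proof}

We say that $g:\B\to\R\cup\{+\infty\}$ is \emph{admissible} if it is bounded from below, is not identically $+\infty$, and satisfies
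\begin{equation}\label{compat}
g(\eta)\le\liminf_{n\to\infty}g(\zeta_n)+\sup_{\R^m}(\zeta-\eta)
\end{equation}
whenever $\eta,\zeta_n\in\B$ and $\zeta_n\to\zeta$ locally uniformly. This condition combines lower semicontinuity with the usual compatibility condition for the Dirichlet data of first-order equations. We set
$$
V_g:=\inf_{\xi\in\B}\big(\xi+g(\xi)\big).
$$

\subsection{The main result}

\begin{theorem}\label{main}
Assume that $\theta>2$, that $f$ is coercive and satisfies (A1)--(A2), and that $\lambda<\lambda^*$.

(i) The map $u\mapsto\Tr u$ is a bijection from the set of all solutions of $(EP)_\lambda$ onto the set of admissible functions on $\B$.

(ii) The solution $u$ with trace $g$ is the largest subsolution below $V_g$. Moreover, for a modulus $\eps$ independent of $u$,
$$
0\le V_g(x)-u(x)\le\eps\big(u(0)-u(x)\big)\quad\text{in }\R^m .
$$

(iii) If $v$ is a subsolution, $u$ is a solution and $\Tr v\le\Tr u$, then $v\le u$.

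(iv) Let $u$ be a solution and let $dX=-|Du|^{\theta-2}Du(X)\,dt+dW$. Almost surely, as $t$ tends to the lifetime of $X$, the functions $S(\cdot,X_t)-S(0,X_t)$ converge to some $\xi\in\B$, and $u(X_t)+S(0,X_t)\to\Tr u(\xi)<\infty$.
\end{theorem}

\begin{proof}
\emph{Step 1: the defect at infinity.} Let $u$ be a solution with defect $\delta$, and let $V_R=\inf_{|y|\ge R}(S(\cdot,y)+u(y))$. This function is dominated, larger than $u$, and equal to $u$ outside $B_R$. By Lemma~\ref{comp}(i), $PV_R=u$. Theorem~\ref{inf} first gives $V_R-u\le C$, and then $V_R-u\le\eps(u(0)-u-C)$. Letting $R\to\infty$, we obtain
\begin{equation}\label{definf}
0\le\delta_\infty(x):=\liminf_{y\to\infty}\delta(x,y)\le\eps\big(u(0)-u(x)\big).
\end{equation}

\emph{Step 2: representation.} Fix $x_0\in\R^m$ and $\gamma>0$. Given $x_n$, there are arbitrarily remote points $y$ with $\delta(x_n,y)\le\delta_\infty(x_n)+\gamma2^{-n}$. Along such points $u(y)\to-\infty$, because $S(x_n,y)\to+\infty$. By \eqref{definf}, we can choose one of them, $x_{n+1}$, with $|x_{n+1}|\ge n$ and $\delta_\infty(x_{n+1})\le\gamma2^{-n-1}$. Then
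$$
\sum_{n\geq 0}\delta(x_n,x_{n+1})\le\delta_\infty(x_0)+3\gamma .
$$
By Lemma~\ref{trace}, $(x_n)$ is a ray, and its Busemann function $\xi$ satisfies
$$
\xi(x_0)+\Tr u(\xi)=\lim_n\big(S(x_0,x_n)+u(x_n)\big)\le u(x_0)+\delta_\infty(x_0)+3\gamma .
$$
Let $g=\Tr u$. We have shown that $V_g\le u+\delta_\infty$, and $u\le V_g$ holds by the definition of the trace. This is the estimate in (ii).

It follows that $g\not\equiv+\infty$. Passing to the limit in $u\le\zeta_n+g(\zeta_n)$, we get \eqref{compat}. Hence $g$ is admissible.

\emph{Step 3: uniqueness.} If $v$ is a subsolution with $\Tr v\le g$, then $v\le V_g\le u+\eps(u(0)-u)$. Lemma~\ref{comp}(ii) gives $v\le u$. This proves (iii) and the injectivity of the trace. Applied to $v=PV_g$, it shows that $u=PV_g$, which completes the proof of (ii).

\emph{Step 4: existence.} Let $g$ be admissible and $V=V_g$. Since $\xi\ge-S(0,\cdot)$ for all $\xi\in\B$, the function $V$ is finite. As an infimum of solutions, it is dominated and is a supersolution. By Theorem~\ref{inf}, $u=PV$ is a solution.

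Let $(x_n)$ be a ray defining $\eta\in\B$. Since $V-u$ is bounded, $\Tr u(\eta)$ and $\Tr V(\eta)$ are simultaneously finite or infinite. If they are finite, then $V(x_n)\to-\infty$, so that $(V-u)(x_n)\to0$. Thus $\Tr u=\Tr V$.

Clearly $\Tr V\le g$. To prove the converse at $\eta$, we may assume that $\Tr V(\eta)<\infty$. Choose $\zeta_n\in\B$ with $\zeta_n(x_n)+g(\zeta_n)\le V(x_n)+1/n$. Along a subsequence, $\zeta_n$ converges to a solution $\zeta$. For $k<n$, we have $\zeta_n(x_k)\le\zeta_n(x_n)+S(x_k,x_n)$, and hence
$$
\zeta_n(x_k)+S(0,x_k)+g(\zeta_n)\le V(x_n)+S(0,x_n)+\frac1n+\gamma_k ,
$$
where $\gamma_k\to0$ by the definition of a ray. We let $n\to\infty$ and then $k\to\infty$. Lemma~\ref{trace}(i) gives
$$
\sup(\zeta-\eta)+\limsup_n g(\zeta_n)\le\Tr V(\eta).
$$
By \eqref{compat}, $g(\eta)\le\Tr V(\eta)$. This proves (i).

\emph{Step 5: trajectories.} We apply Proposition~\ref{chain} with $w=u$ and $Y=\emptyset$. Almost surely $x_n\to\infty$ and, by the Borel--Cantelli lemma, only finitely many $E_j$ occur. Hence $\sup_{l>n}\delta(x_n,x_l)\to0$, and Lemma~\ref{trace} gives (iv) along the chain. The times at which the chain is observed increase to the lifetime of $X$. Between two of them, $X_t$ stays in $\overline B(x_n,\rho(x_n))$, where the oscillation of every subsolution is at most $Cf(x_n)^{-\sigma}\to0$. This proves (iv).
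\end{proof}

\section{Consequence of the Classification: the Eikonal Equation}\label{s-eik}

When $f$ is regular, the viscosity can be removed from the description. In this section we assume that
\begin{itemize}
\item[(A3)] $f\in C^2(\R^m)$ and, for some $\alpha>0$, $f\asymp\jb x^\alpha$ and $|D^if|\le C\jb x^{\alpha-i}$ for $i=1,2$.
\end{itemize}
This implies (A1) and (A2). We fix a positive function $F_0\in C^2(\R^m)$ which is equal to $f-\lambda$ outside a ball, and constants may now depend on it. If $\lambda<\min f$, one may take $F_0=f-\lambda$. We consider the equation
$$
(EP)^0\qquad\frac1\theta|Dv|^\theta=F_0\quad\text{in }\R^m .
$$
We write $u\approx v$ if $u-v$ is bounded and $(u-v)(x)\to0$ as $v(x)\to-\infty$. This is an equivalence relation.

\begin{theorem}\label{eik}
Assume that $\theta>2$, that (A3) holds and that $\lambda<\lambda^*$. For each solution $u$ of $(EP)_\lambda$ there is a unique viscosity solution $v$ of $(EP)^0$ such that $u\approx v$. The map $u\mapsto v$ is a bijection between the two sets of solutions.
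\end{theorem}

Let $b=(\theta F_0)^{1/\theta}$, and let $d$ be the distance of the complete metric $b(x)|dx|$. With $\nu=\alpha\sigma/(1+\alpha/\theta)$, we have
\begin{equation}\label{sizes}
1+d(0,z)\asymp b(z)\jb z,\qquad \frac{b(z)^2}{F_0(z)}\asymp f(z)^{-\sigma}\asymp(1+d(0,z))^{-\nu}.
\end{equation}

\subsection{Comparison of the two distances}

We use the following form of the semiconcavity of $d$. For $z\ne x$, there is a $C^2$ function $\Lambda$ which touches $d(x,\cdot)$ from above at $z$ and satisfies
\begin{equation}\label{supp}
|D\Lambda(z)|=b(z),\qquad\Delta\Lambda(z)\le Cb(z)^2\Big(\frac1{d(x,z)}+\frac1{1+d(0,z)}\Big).
\end{equation}
Indeed, let $\Gamma$ be a minimizing geodesic from $z$ to $x$, parametrized by Euclidean arclength. Since $b\asymp b(z)$ in $B(z,\jb z/2)$, its Euclidean length is at least $l=c\min(\jb z,d(x,z)/b(z))$. Let $\Lambda(z')$ be the length, for the metric, of the curve $\Gamma(s)+(1-s/l)^+(z'-z)$. The first variation formula gives $D\Lambda(z)=-b(z)\Gamma'(0)$, and (A3) gives $|D^2\Lambda(z)|\le Cb(z)/l$. This is \eqref{supp}, in view of \eqref{sizes}.

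\begin{lemma}\label{Sd}
There is a modulus $\eps$ such that, for all $x,y\in\R^m$,
$$
|S(x,y)-d(x,y)|\le\eps\big(d(0,y)-d(x,y)\big).
$$
\end{lemma}

\begin{proof}
Set $T=d(0,y)-d(x,y)$. Below, $A$ is a large constant.

\emph{Lower bound.} Choose $M$ such that $\psi+M>0$ on $\{F\le0\}$. Then $\psi_0=(\psi+M)^+$ is a subsolution with compact support. Fix an open ball $B_{R_0}$ which contains the supports of $\psi_0$ and of $F-F_0$.

Let $d_*(z)=\min\{d(0,z),\,T+d(x,z)\}$. Since $|T|\le d(0,x)$, we have
$$
|d_*(z)|\le d(0,z),\qquad d_*(x)=T,\qquad d_*(y)=T+d(x,y).
$$
Define $G\in C^2(\R)$ by
$$
G'=\big((1-e)^+\big)^2,\qquad e(t)=A\jb t^{-\nu}\Big(\frac1{|t|}+\frac1{|t-T|}\Big).
$$
We claim that $w=-G(d_*)$ is a viscosity subsolution of $-\frac12\Delta w+H(Dw)=F_0$.

Let $t=d_*(z)$. If $t\in\{0,T\}$, then $w$ is constant near $z$. Otherwise, \eqref{supp} provides a function $\Lambda$ touching $d_*$ from above at $z$, with $|D\Lambda|=b$ and $\Delta\Lambda\le Cb^2(1/|t|+1/|t-T|)$ at $z$. A test function touching $w$ from above at $z$ also touches $-G(\Lambda)$ from above, so it suffices to compute with $-G(\Lambda)$. If $e(t)\ge1$, then $G'(t)=G''(t)=0$ and there is nothing to prove. If $e(t)<1$, then $|G''(t)|\le C(1/|t|+1/|t-T|)$, and $b^2\le C\jb t^{-\nu}F_0$ at $z$ by \eqref{sizes}. Hence
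$$
\tfrac12G'\Delta\Lambda+\tfrac12G''b^2+(G')^\theta F_0\le\frac CAeF_0+(1-e)F_0\le F_0 ,
$$
which proves the claim.

For large $A$, the function $w$ is constant in $B_{R_0}$, since $d_*$ is bounded there independently of $x,y$. Thus $w+\psi_0$ is a subsolution of $(EP)_\lambda$, and
$$
S(x,y)\ge d(x,y)-\int_T^\infty\min(1,2e(t))\,dt-\psi_0(y).
$$
The integral is bounded uniformly in $T\in\R$, and it tends to $0$ as $T\to+\infty$ by dominated convergence. Finally, $\psi_0(y)=0$ for large $T$ because $d(0,y)\ge T$.

\emph{Upper bound.} We have $S(\cdot,y)\le Cf(y)^{-\sigma}$ in $\overline B(y,2\rho(y))$ by \eqref{osc}, and $|DS(\cdot,y)|\le Cb$ outside this ball by \eqref{grad}. With $t_1=d(0,y)$ and $t_0=\jb{t_1}^{-\nu}$, integration along a geodesic gives
\begin{equation}\label{rough}
S(z,y)\le C\,(d(z,y)+t_0)\quad\text{for all }z .
\end{equation}
For $\mu>0$, we now define $G$ on $[t_0,\infty)$ by $G(t_0)=0$ and
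$$
G'(t)=1+e(t)+\mu t,\qquad e(t)=A\jb{t-t_1}^{-\nu}\Big(\frac1t+\frac1{\jb{t-t_1}}\Big).
$$
Let $t=d(z,y)>t_0$, and let $\Lambda$ be given by \eqref{supp} for $d(y,\cdot)$ at $z$. We have $d(0,z)\ge|t-t_1|$ and $G''\le CG'(1/t+1/\jb{t-t_1})$. By \eqref{sizes}, at the point $z$,
$$
-\tfrac12\Delta G(\Lambda)+H(DG(\Lambda))\ge F_0G'\Big((G')^{\theta-1}-\frac CAe\Big)\ge F_0\Big(1+\frac e2\Big)>F .
$$
For the last inequality, notice that $e(t)\ge cA$ if $z\in B_{R_0}$. Hence $S(\cdot,y)-G(d(\cdot,y))$ has no local maximum in $\{d(\cdot,y)>t_0\}$. By \eqref{rough}, it tends to $-\infty$ at infinity and is at most $Ct_0$ where $d(\cdot,y)=t_0$. Letting $\mu\to0$, and using \eqref{rough} directly if $d(x,y)\le t_0$, we get
$$
S(x,y)-d(x,y)\le Ct_0+A\int_{t_0}^\infty\frac{dt}{t\jb{t-t_1}^\nu}+A\int_{-\infty}^{t_1-T}\frac{dt}{\jb{t-t_1}^{1+\nu}} .
$$
The last term is a modulus of $T$. In the first integral, the part over $[t_0,1]$ is at most $Ct_0\log(1/t_0)$. The part over $[1,\infty)$ is the convolution of two functions belonging to conjugate Lebesgue spaces with finite exponents. Both parts are bounded and tend to $0$ as $t_1\to\infty$. Since $t_1\ge T$, the proof is complete.
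\end{proof}

\subsection{The correspondence between solutions}

\begin{proof}[Proof of Theorem~\ref{eik}]
For $h:\R^m\to\R$, we set
$$
\mathcal Sh(x)=\liminf_{y\to\infty}\big(S(x,y)+h(y)\big),\qquad\mathcal Dh(x)=\liminf_{y\to\infty}\big(d(x,y)+h(y)\big).
$$
Since $S-d$ is bounded, if one of these functions is finite then so is the other. Along a sequence $y_n$ which realizes either of the two lower limits at $x$, we have
$$
\liminf_n\big(d(0,y_n)-d(x,y_n)\big)\ge\mathcal Dh(0)-\mathcal Dh(x)-C .
$$
Lemma~\ref{Sd} then gives $\mathcal Sh\approx\mathcal Dh$. By stability, $\mathcal Sh$ is a dominated supersolution of $(EP)_\lambda$, and $\mathcal Dh$ is a solution of $(EP)^0$. We also recall that a solution $v$ of $(EP)^0$ satisfies $v(x)=\min_{|y|=R}(d(x,y)+v(y))$ for $R>|x|$ (see \cite{Li}). Thus $\mathcal Dv=v$.

If $u$ solves $(EP)_\lambda$, then $u\approx\mathcal Su$ by \eqref{definf}, and so $u\approx\mathcal Du$. If $v$ solves $(EP)^0$, then $P\mathcal Sv$ solves $(EP)_\lambda$ and $P\mathcal Sv\approx\mathcal Sv\approx v$ by Theorem~\ref{inf}.

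It remains to prove uniqueness. Two equivalent solutions of $(EP)_\lambda$ are equal by Lemma~\ref{comp}(ii). If $v_1\approx v_2$ solve $(EP)^0$, then $v_1\to-\infty$ along any sequence realizing $\mathcal Dv_1(x)$. Hence $v_2(x)=\mathcal Dv_2(x)\le\mathcal Dv_1(x)=v_1(x)$, and we conclude by symmetry.
\end{proof}

For $f=\jb x^\alpha$, and more generally in the radial case, this solves a Dirichlet problem on the sphere at infinity.

\begin{corollary}\label{radial}
Assume in addition that $f$ is radial, and define
$$
g_u(\omega)=\liminf_{y\to\infty,\ y/|y|\to\omega}\Big(u(y)+\int_0^{|y|}\big(\theta(f(r)-\lambda)^+\big)^{1/\theta}dr\Big).
$$
Then $u\mapsto g_u$ is a bijection from the set of solutions of $(EP)_\lambda$ onto the set of lower semicontinuous functions $\mathbb S^{m-1}\to\R\cup\{+\infty\}$ which are not identically $+\infty$.
\end{corollary}

\begin{proof}
We choose $F_0$ radial. For large $|y|$, the integral differs from $d(0,y)$ by a constant. By Theorem~\ref{eik}, it suffices to prove the statement for the solutions $v$ of $(EP)^0$, with $g_v(\omega)=\liminf(v(y)+d(0,y))$.

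The function $d(\cdot,r\omega)-d(0,r\omega)$ decreases to a solution $\eta_\omega$ of $(EP)^0$ as $r\to\infty$. By rotation invariance, $d(\cdot,y)-d(0,y)\to\eta_\omega$ as $y\to\infty$ and $y/|y|\to\omega$. The function $g_v$ is lower semicontinuous and at least $v(0)$, and the identity $v=\mathcal Dv$ reads
$$
v=\min_\omega\big(\eta_\omega+g_v(\omega)\big).
$$
Thus $g_v\not\equiv+\infty$, and $g_v$ determines $v$.

Conversely, given $g$, the function $v=\inf_\omega(\eta_\omega+g(\omega))$ solves $(EP)^0$. Since $\eta_\omega(r\omega)=-d(0,r\omega)$, we have $g_v\le g$. With $b_0=\min b$, the gradient of $z\mapsto-d(0,z)+b_0(|z|-z\cdot\omega)$ has norm at most $b(z)$. Comparing the values of this function at $x$ and at $r\omega$, we find
$$
\eta_\omega(x)+d(0,x)\ge b_0(|x|-x\cdot\omega).
$$
As $g$ is lower semicontinuous and bounded from below, this gives $g_v\ge g$.
\end{proof}

\section{Optimality of the Growth Condition}\label{s-sharp}

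In this section $\theta>1$ is arbitrary.

\begin{theorem}\label{sharp}
Let $m\ge2$, let $f\geq 1$ be radial, nondecreasing, coercive and locally Lipschitz continuous, and let $\lambda<f(0)$. Assume either that $\theta>2$ and (A2) fails, or that $\theta\le2$ and $f$ has at most polynomial growth.

(i) There is a family of subsolutions whose infimum is finite and lies above no subsolution.

(ii) If $\theta>2$, there is a solution $U$ with $\Tr U\equiv+\infty$. In particular $U$ and $U+1$ have the same trace.
\end{theorem}

\begin{proof}
We write $H(s)=|s|^\theta/\theta$ for real $s$. Let $q(r)$ solve
$$
\frac12\Big(q'+\frac{m-1}rq\Big)+H(q)=F,\qquad q(0)=0 .
$$
We have $q'(0)>0$ and, since $F'\ge0$, $q''\ge-(2q^{\theta-1}+(m-1)/r)q'$ as long as $q\geq0$. Hence $q'>0$ and $H(q)\le F$, and $q$ is globally defined. With $a(r)=\int_0^rq\le rq(r)$, the function $U=-a(|x|)$ is a solution.

Set $\kappa(r)=(m-1)a(r)/(2r^2)$. For $\omega\in\mathbb S^{m-1}$, the function $v_\omega=-a(|x|)\,x\cdot\omega/|x|$ is locally $C^{1,1}$ and satisfies
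$$
|Dv_\omega|\le q,\qquad-\frac12\Delta v_\omega=\frac{x\cdot\omega}{|x|}\big(F-H(q)-\kappa\big)\le F-H(q)-\kappa ,
$$
because the bracket is nonnegative. Let $z\ge0$ be the solution, also global, of
$$
\frac12\Big(z'+\frac{m-1}rz\Big)+H(q+z)-H(q)=\kappa,\qquad z(0)=0,
$$
and let $Z(r)=\int_0^rz$. Then $w_\omega=v_\omega-Z(|x|)$ is a subsolution, and $\inf_\omega w_\omega=U-Z(|x|)$.

We claim that $Z(r)\to\infty$. Suppose that $z$ is integrable, and let $z_1=\min(z,1)$ and $E=\{r\ge1:z(r)<1\}$. Since $q\ge q(1)>0$ on $[1,\infty)$, the equation gives
$$
\mathbf 1_E\,\kappa\,q^{1-\theta}\le\tfrac12z_1'\,q^{1-\theta}+Cz\quad\text{a.e. in }[1,\infty).
$$
As $z_1$ is bounded and $q^{1-\theta}$ decreases, an integration by parts shows that $\int_E\kappa q^{1-\theta}<\infty$. The set $[1,\infty)\setminus E$ has finite measure, and $a(r)\ge\frac r2q(\frac r2)$. With $q_n=q(2^n)$, we deduce that
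$$
\sum_nq_{n-1}\,q_{n+1}^{1-\theta}<\infty .
$$
If $\theta\le2$, polynomial growth gives $q_{n+1}\le Cq_{n-1}$ for infinitely many $n$, and this is a contradiction. If $\theta>2$, the sum of $q_{n+1}^{2-\theta}$ over the indices with $q_{n+1}\le2q_{n-1}$ is finite by the above. The sum over the other indices is bounded by two geometric series. Since $f^{2/\theta-1}\le Cq^{2-\theta}$, condition (A2) holds, which is again a contradiction. The claim is proved.

If a subsolution $w$ satisfied $w\le U-Z(|x|)$, comparison in $B_R$ would give $w(0)\le U(0)-Z(R)$ for all $R$, which is absurd. Here comparison is proved as in Lemma~\ref{comp}(i), with the strict subsolution $0$. This proves (i).

For $\theta>2$, the potential $S$, the set $\B$ and Lemma~\ref{trace}(i) do not depend on (A1)--(A2). Taking $\omega=y/|y|$, we find
$$
U(y)+S(0,y)\ge U(y)+w_\omega(0)-w_\omega(y)=Z(|y|)\to+\infty ,
$$
and (ii) follows.
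\end{proof}

For example, let $m\ge2$, $\theta>2$ and $f=(\log(e+|x|))^\beta$ with $\beta>0$. Then (A1) holds, and the conclusions of Theorems~\ref{inf} and~\ref{main} are true for all $\lambda<\lambda^*$ if and only if $\beta>\theta/(\theta-2)$.

\appendix

\section{Local Estimates}

We collect here the known estimates which were used in Section~\ref{s-prel}.

\begin{theorem}\label{local}
Let $\theta>2$ and $F\in W^{1,\infty}(B_2)$, and consider the equation $-\frac12\Delta w+\frac1\theta|Dw|^\theta=F$ in $B_2$. There is a constant $C$, depending only on $m$, $\theta$ and an upper bound for $\|F\|_{W^{1,\infty}(B_2)}$, such that:

(a) every viscosity subsolution satisfies $|w(x)-w(y)|\le C|x-y|^{\frac{\theta-2}{\theta-1}}$ in $B_1$;

(b) every continuous viscosity solution belongs to $C^2(B_2)$ and to $W^{3,q}_{loc}(B_2)$ for all $q<\infty$, and satisfies $|Dw|+|D^2w|\le C$ in $B_1$.
\end{theorem}

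\begin{proof}
Part (a) is due to \cite{CLP}; see also \cite{Ba} and \cite[Lemma~3.2]{AT}. The local Lipschitz bound in (b) is \cite[Theorem~3.1]{AT}. It gives a local bound on $\Delta w$, hence on $w-w(0)$ in $C^{1,\iota}$ for $\iota<1$. The Schauder and Calder\'on--Zygmund estimates \cite{GT} then give the remaining claims.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGW} {\sc M.~Akian, S.~Gaubert and C.~Walsh}, {\em The max-plus Martin boundary}, Doc. Math. 14 (2009), 195--240.

\bibitem{ABC} {\sc A.~Arapostathis, A.~Biswas and L.~Caffarelli}, {\em On uniqueness of solutions to viscous HJB equations with a subquadratic nonlinearity in the gradient}, Comm. Partial Differential Equations 44 (2019); arXiv:1906.11733.

\bibitem{AC} {\sc S.~N. Armstrong and P.~Cardaliaguet}, {\em Quantitative stochastic homogenization of viscous Hamilton-Jacobi equations}, Comm. Partial Differential Equations 40 (2015); arXiv:1312.7593.

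\bibitem{AT} {\sc S.~N. Armstrong and H.~V. Tran}, {\em Viscosity solutions of general viscous Hamilton-Jacobi equations}, Math. Ann. 361 (2015); arXiv:1310.4566.

\bibitem{Ba} {\sc G.~Barles}, {\em A short proof of the $C^{0,\alpha}$-regularity of viscosity subsolutions for superquadratic viscous Hamilton-Jacobi equations and applications}, Nonlinear Anal. 73 (2010); arXiv:0904.2309.

\bibitem{BM} {\sc G.~Barles and J.~Meireles}, {\em On unbounded solutions of ergodic problems in $\R^m$ for viscous Hamilton-Jacobi equations}, Comm. Partial Differential Equations 41 (2016); arXiv:1609.04596.

\bibitem{BQR} {\sc G.~Barles, A.~Quaas and A.~Rodr\'iguez-Paredes}, {\em Large-time behavior of unbounded solutions of viscous Hamilton-Jacobi equations in $\R^N$}, Comm. Partial Differential Equations 46 (2021); arXiv:2004.02445.

\bibitem{BJ} {\sc E.~N. Barron and R.~Jensen}, {\em Semicontinuous viscosity solutions for Hamilton-Jacobi equations with convex Hamiltonians}, Comm. Partial Differential Equations 15 (1990), 1713--1742.

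\bibitem{CLP} {\sc I.~Capuzzo Dolcetta, F.~Leoni and A.~Porretta}, {\em H\"older estimates for degenerate elliptic equations with coercive Hamiltonians}, Trans. Amer. Math. Soc. 362 (2010), 4511--4536.

\bibitem{CD} {\sc L.-P. Chaintron and S.~Daudin}, {\em Optimal rate of convergence in the vanishing viscosity for uniformly convex Hamilton-Jacobi equations}, arXiv:2506.13255.

\bibitem{Co} {\sc G.~Contreras}, {\em Action potential and weak KAM solutions}, Calc. Var. Partial Differential Equations 13 (2001), 427--458.

\bibitem{CIL} {\sc M.~G. Crandall, H.~Ishii and P.-L. Lions}, {\em User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{GT} {\sc D.~Gilbarg and N.~S. Trudinger}, {\em Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{I1} {\sc N.~Ichihara}, {\em Recurrence and transience of optimal feedback processes associated with Bellman equations of ergodic type}, SIAM J. Control Optim. 49 (2011), 1938--1960.

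\bibitem{I2} {\sc N.~Ichihara}, {\em Large time asymptotic problems for optimal stochastic control with superlinear cost}, Stochastic Process. Appl. 122 (2012), 1248--1275.

\bibitem{IM} {\sc H.~Ishii and H.~Mitake}, {\em Representation formulas for solutions of Hamilton-Jacobi equations with convex Hamiltonians}, Indiana Univ. Math. J. 56 (2007), 2159--2183.

\bibitem{KS} {\sc H.~Kaise and S.-J. Sheu}, {\em On the structure of solutions of ergodic type Bellman equation related to risk-sensitive control}, Ann. Probab. 34 (2006), 284--320.

\bibitem{Li} {\sc P.-L. Lions}, {\em Generalized Solutions of Hamilton-Jacobi Equations}, Pitman, 1982.

\bibitem{Ma} {\sc R.~S. Martin}, {\em Minimal positive harmonic functions}, Trans. Amer. Math. Soc. 49 (1941), 137--172.

\bibitem{Mu} {\sc M.~Murata}, {\em On construction of Martin boundaries for second order elliptic equations}, Publ. Res. Inst. Math. Sci. 26 (1990), 585--627.

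\bibitem{QR} {\sc A.~Quaas and A.~Rodr\'iguez-Paredes}, {\em Large-time behavior of unbounded solutions of the viscous Hamilton-Jacobi equation: quadratic and subquadratic cases}, arXiv:2111.03710.

\bibitem{Ri} {\sc M.~A. Rieffel}, {\em Group $C^*$-algebras as compact quantum metric spaces}, Doc. Math. 7 (2002), 605--651.

\bibitem{St} {\sc E.~M. Stein}, {\em Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Vi} {\sc C.~Villani}, {\em Hypocoercivity}, Mem. Amer. Math. Soc. 202 (2009), no.~950.

\end{thebibliography}

\end{document}
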